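\documentclass[]{article}

\usepackage{amsmath,amsthm,amssymb,bbm,float}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Modular tensor categories, three Galois orbits, and cousin primes}
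\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the simple modular tensor categories with at most three Galois orbits of simple objects, up to finitely many exceptions. They are pointed, or come from quantum $SO(3)$, or have the modular data of the nonpointed factor of a near-group double attached to a pair of primes $p$, $p+4$. As an application, there are infinitely many three-orbit examples beyond quantum $SO(3)$ if and only if there are infinitely many such pairs of primes.
\end{abstract}


\section{Introduction}

The absolute Galois group of $\Q$ permutes the simple objects of a modular tensor category $\C$. The number of orbits, $|\Orb(\C)|$, is a much coarser invariant than the rank. Bounding the rank leaves finitely many categories \cite{BNRW}, whereas bounding $|\Orb(\C)|$ leaves infinite families. One would like to know what these families are, and in particular whether they all come from quantum groups.

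For one orbit, Ng, Wang and Zhang \cite{NWZ} proved that the only prime examples are the Galois conjugates of $\C(\mathfrak{sl}_2,p-2)_\mathrm{ad}$, with $p\geq5$ prime. Plavnik, Schopieray, Yu and Zhang \cite{PSYZ} reduced the case of two orbits to simple categories, i.e.\ those with no proper nontrivial fusion subcategory. They exhibited two nonpointed infinite families and several sporadic examples, and left open whether the sporadic examples lie in further families.

Here we determine all infinite families of simple categories with at most three orbits. For odd $\ell\geq5$, let $\A_\ell:=\C(\mathfrak{sl}_2,\ell-2)_\mathrm{ad}$, and let $\D_\ell$ be the modularization of $\C(\mathfrak{sl}_2,2\ell-2)_\mathrm{ad}$. Theorem \ref{main} states that, with finitely many exceptions and up to Galois conjugacy, a simple modular tensor category with $|\Orb(\C)|\leq3$
\begin{itemize}
\item[-] is pointed of prime rank; or
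\item[-] is one of $\A_p$, $\A_{p^2}$, $\A_{p^3}$, $\A_{pq}$, $\D_p$, where $p\neq q$ are odd primes; or
\item[-] has the modular data $\G_p$ of Example \ref{neargroup}, where $p$ and $p+4$ are both prime.
\end{itemize}
So the sporadic examples of \cite{PSYZ} lie in no infinite two-orbit family, and a new kind of series appears at three orbits. Recent constructions of near-group categories \cite{RW,GRW} realize every $\G_p$. Hence this series is infinite precisely when there are infinitely many cousin primes $p$, $p+4$ (Corollary \ref{cousin}). We do not list the finitely many exceptions, and in the last series we determine only the modular data.

The data $\G_p$ is due to Evans and Gannon \cite{EG}. Eholzer \cite{Eh} noticed that sums of two even Weil representations of levels $p$ and $p+4$ give integral fusion rules. Yu \cite{Yu} proved that if the modular group representation is such a sum, of prime levels $p<q$, then $q=p+4$, and computed the modular data. In our setting nothing is assumed about the representation, and the work lies in excluding all other possibilities.

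As in \cite{BNRW2,NWZ,PSYZ}, we begin by comparing Galois orbits with $\mathfrak t$-spectra. This leaves at most two primes in the level. It does not remove the cuspidal representations, which do occur in low rank and whose matrix coefficients are Kloosterman sums. To exclude them for large primes we use an identity of Coste and Gannon \cite{CG}: in odd level, the sum of the self-dual simple objects is a tensor square. The identity forces the $s$-transform of this sum to be concentrated on few objects. On the other hand, positivity of Frobenius-Perron dimensions identifies the sum with the sign of a Kloosterman sum, whose transform is spread out by results of Deligne and Katz. The remaining cases lead either to an object of small dimension or to a Diophantine condition.

Section \ref{sec:prelim} collects the results we use, and Section \ref{sec:examples} describes the families. Section \ref{sec:gen} contains the arguments which do not depend on the number of orbits. The classification is proved in Section \ref{sec:three}.


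\section{Preliminaries}\label{sec:prelim}

We refer to \cite{EGNO} for general theory. All categories are over $\mathbb C$. We write $\Or(\C)$ for the set of isomorphism classes of simple objects, $\Or_X$ for the Galois orbit of $X$, and $\zeta_n:=\exp(2\pi i/n)$. A modular tensor category is \emph{unpointed} if $\one$ is its only invertible object. Its universal grading is then trivial. A simple category is either pointed of prime rank or unpointed.

\subsection{The modular data and the Galois action}\label{secgal}

Let $V$ be the Hilbert space with orthonormal basis $e_X$, $X\in\Or(\C)$. The modular data can be normalized to a unitary representation $\rho$ of $\SL(2,\Z)$ on $V$, which we may twist by any linear character. Let $s$ and $t=\mathrm{diag}(t_X)$ be the images of the standard generators, and let $n$ be the order of $t$. Put
\[
y(X):=\dim(X)/\sqrt{\dim(\C)}.
\]
The matrix $s$ is symmetric, and $s_{\one,X}/y(X)$ is a fourth root of unity independent of $X$. The characters of the Grothendieck ring are $\chi_W(X)=s_{X,W}/s_{\one,W}$.

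By \cite{NS} and \cite[Theorem II]{DLN}, $\rho$ factors through $\SL(2,\Z/n\Z)$ and has entries in $\Q(\zeta_n)$. Let $H:=(\Z/n\Z)^\times$, and let $\sigma_a:\zeta_n\mapsto\zeta_n^a$ for $a\in H$. Then $\sigma_a^2(\rho)\cong\rho$, and the diagonal subgroup of $\SL(2,\Z/n\Z)$, identified with $H$, acts by signed permutation matrices $g_a$ with
\begin{equation}\label{gal}
g_ae_X=\pm e_{\hs_a(X)},\qquad \sigma_a(s_{X,Y})=\langle se_Y,g_ae_X\rangle,\qquad t_{\hs_a(X)}=t_X^{a^2}.
\end{equation}
We write $n_p$ and $H_p$ for the factors of $n$ and $H$ at a prime $p$. The central element $g_{-1}$ is duality, up to a global sign. So the span $V^+$ of the vectors $e_X+e_{X^\ast}$ is a subrepresentation, and $\Or_\one$ consists of self-dual objects.

Each $1/y(X)$ is an algebraic integer dividing $\sqrt{\dim(\C)}$. By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, it is a unit away from the primes dividing $n$.

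We often use the following elementary fact. If a subgroup of $H$ permutes $m$ simple objects transitively, then their span is a sum of $m$ distinct characters of that subgroup. These characters form a coset, and each of the $m$ basis vectors has a component of squared norm $1/m$ in each eigenline.

\subsection{Representation theory of $\SL(2,\Z/p^\lambda\Z)$}

The \emph{type} of a root of unity $\zeta$ is its orbit under the maps $\zeta\mapsto\zeta^{a^2}$, with $a$ prime to its order. The types of a representation are those of the eigenvalues of $t$. By (\ref{gal}), $\rho$ has at most $|\Orb(\C)|$ types. A \emph{constituent} is an irreducible summand. It is a tensor product of representations of prime-power level, and its set of types is the product of their sets of types.

The following facts come from the classification of Nobs and Wolfart \cite{NW}; see also the tables in \cite[Appendix A]{PSYZ}.

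\medskip\noindent\textbf{(R1) Weil components.} Let $\ell=p^\lambda$ be odd and let $r$ be a unit modulo $\ell$. In the Weil representation on functions on $\Z/\ell\Z$, the element $t$ multiplies by $\zeta_\ell^{rx^2}$, the element $s$ is a Fourier transform, and $g_a$ is a dilation times the Jacobi symbol $\leg a\ell$. Let $W_\ell^\pm$ be the even and odd parts. When $\lambda\geq2$, we first pass to the orthogonal complement of the functions supported on $p\Z$ and periodic modulo $p^{\lambda-1}$. These representations are irreducible, and $g_{-1}$ acts on them by $\pm\leg{-1}\ell$. If $v,v'$ are unit eigenvectors of $t$ with eigenvalues of order $\ell$, then
\begin{equation}\label{weil}
\langle sv',g_av\rangle=c\leg a\ell(\zeta^a\pm\zeta^{-a}),\qquad |c|=\ell^{-1/2},
\end{equation}
where $\zeta$ has order $\ell$. If $v'=v$, then $c=1/G_\ell$ for a Gauss sum with $G_\ell^2=\leg{-1}\ell\ell$, and $\zeta$, $G_\ell$ depend only on the eigenvalue, not on the sign $\pm$.

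The representation $W_p^-$ has one type. The representation $W_p^+$ has also a $t$-fixed line, on which $\langle sv,g_av\rangle=\leg ap/G_p$. For $\lambda\geq2$, $W_\ell^\pm$ has one type of each of the orders $p^\lambda,p^{\lambda-2},\dots,1$. Its eigenvectors with eigenvalue of order less than $\ell$ are supported on $p\Z$, and so are fixed by $1+p^{\lambda-1}\Z\subset H$. Its $t$-fixed space contains at least $(p-1)/2$ distinct characters of $H$.

\medskip\noindent\textbf{(R2) Level $p$, with $p$ odd.} The remaining irreducible representations of level $p$ have each primitive $p$th root of unity as a simple eigenvalue. We call them \emph{Kloosterman representations}. A cuspidal one has no $t$-fixed vector. The Steinberg representation has one $t$-fixed line, on which $H$ acts trivially. A principal series has two $t$-fixed lines, with characters $\chi^{\pm1}$, where $\chi^2\neq1$. The compression of $s$ to their span is $p^{-1/2}$ times a unitary, and the coefficients of $s$ between these lines and the other eigenlines have modulus $p^{-1/2}$.

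\medskip\noindent\textbf{(R3) Level $p^\lambda$, with $p$ odd and $\lambda\geq2$.} Besides the Weil components there are three series.
\begin{itemize}
\item[-] $D_\lambda(\chi)$ has at least five types.
\item[-] $N_\lambda(\chi)$ has both types of order $p^\lambda$ and no other.
\item[-] $R_\lambda^\sigma(r,t,\chi)$, with $1\leq\sigma<\lambda$, has at least $\sigma/2+1$ types, including one of order $p^{\lambda-\sigma}$.
\end{itemize}
In the last two series the character $\chi$ is determined up to inversion, and for bounded $\sigma$ its order tends to infinity with $p^\lambda$. Conjugation by $\sigma_a^2$ replaces $\chi$ by $\chi^{a^2}$.

\medskip\noindent\textbf{(R4) Few types.} An irreducible representation of prime-power level with only one type is a linear character (so trivial, or $p\leq3$) or is $W_p^-$. It is determined by its type. An irreducible representation of $2$-power level with at most three types has level at most $32$. If it has exactly two types, one of which is $1$, it is the two-dimensional representation of level $2$.

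\begin{lemma}\label{vanish}
Let $p$ be odd and $\lambda\geq2$. Consider an irreducible representation of level $p^\lambda$ with only one type of order $p^\lambda$. If $v,v'$ are eigenvectors of $t$ with eigenvalues of smaller order, then $\langle sv,v'\rangle=0$.
\end{lemma}

\begin{proof}
The kernel of reduction modulo $p^{\lambda-1}$ is $\mathfrak{sl}_2(\F_p)$. Identify its characters with matrices $X\in\mathfrak{sl}_2(\F_p)$ by the trace form. Those which occur form a nonzero conjugacy class, and $t^{p^{\lambda-1}}$ acts on the $X$-isotypic part by $\zeta_p^{X_{21}}$. So $v'$ involves only matrices with $X_{21}=0$, and $sv$ only matrices with $X_{12}=0$. If $\langle sv,v'\rangle\neq0$, the class contains a nonzero diagonal matrix. Then $X_{21}$ takes every value on the class, and both types of order $p^\lambda$ occur.
\end{proof}

\subsection{Kloosterman sums}\label{seckl}

Let $q>5$ be prime. A Kloosterman representation of level $q$ lies in the Weil representation of the norm form of $\F_q\times\F_q$ or $\F_{q^2}$, in the isotypic part for a character $\chi$ of the norm-one group. Here $\chi^2\neq1$, except that $\chi=1$ for the Steinberg representation. So for unit eigenvectors $v,v'$ with nontrivial eigenvalues, there are constants $c,c'$ of modulus one and a unit $\xi$ with
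\[
\langle sv',g_zv\rangle=c\,q^{-1/2}K(z),\qquad K(z)=c'q^{-1/2}\sum_{\mathrm N(u)=1}\chi(u)\,\zeta_q^{z\,\mathrm{Tr}(\xi u)}.
\]
By Katz \cite[Theorems 4.1.1 and 8.8.5]{Katz1}, \cite[Section 8.11]{Katz2}, for large $q$ and suitable $c'$ the function $K$ is the trace function of a lisse sheaf $\mathcal K$ of rank $2$ on $\mathbb G_m$. This sheaf is pure of weight $0$, has bounded conductor, and has arithmetic and geometric monodromy group $\SL_2$. In particular $K(z)\in[-2,2]$.

Define $\theta(z)$ by $e^{i\theta(z)}=\leg zq\zeta^z$, where $\zeta$ has order $q$. By (\ref{weil}), the coefficients of $W_q^-$ are multiples of functions $\sin\theta(z)$. Let $U_j$ be the polynomial which expresses the character of $\mathrm{Sym}^j$ in terms of the trace, and put $f_{j,k}:=U_j(K)e^{ik\theta}$.

\begin{lemma}\label{sums}
Let $\chi'$ be a character of $\F_q^\times$ and let $K'$ be another function of the same kind as $K$. Then
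\[
\sum_zf_{j,k}(z)\chi'(z)=O_{j,k}(\sqrt q)\ \text{ if }(j,k)\neq(0,0),\qquad \sum_zf_{j,k}(z)K'(z)=O_{j,k}(\sqrt q)\ \text{ if }(j,k)\neq(1,0).
\]
\end{lemma}

\begin{proof}
Take $q>2|k|$. The function $f_{j,k}$ is the trace function of a geometrically irreducible sheaf of rank $j+1$. If $j=0$ and $k\neq0$, this sheaf is wildly ramified. If $j=1$ and $k\neq0$, its determinant is wildly ramified. So under the stated conditions it is not geometrically dual to the sheaf of $\chi'$, respectively of $K'$. Now apply Deligne's theorem \cite{Del}, in the form described in \cite{FKM}.
\end{proof}

By Weyl's criterion, the pairs $(K(z),\theta(z))$ become equidistributed as $q\to\infty$, for the product of the Sato--Tate and Haar measures. In particular there is a function $\epsilon(\delta)$, tending to $0$ with $\delta$, such that
\begin{equation}\label{small}
\#\{z:|c_1K(z)+c_2\sin\theta(z)|<\delta(|c_1|+|c_2|)\}\leq(\epsilon(\delta)+o(1))q
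\end{equation}
uniformly in real $(c_1,c_2)\neq(0,0)$.


\section{Examples}\label{sec:examples}

\subsection{The infinite families}

\begin{example}[Quantum $SO(3)$]\label{so3}
The simple objects of $\A_\ell$ are indexed by the nonzero elements of $\Z/\ell\Z$ up to sign, and the Galois group acts by multiplication. So $|\Orb(\A_\ell)|$ is the number of divisors of $\ell$ other than $1$. It is at most $3$ exactly when $\ell$ is $p$, $p^2$, $p^3$ or $pq$.

The category $\D_\ell$ has the same set of objects, with the same action, and two more. These two are Galois conjugate if and only if $\ell$ is not a square. So $|\Orb(\D_\ell)|\leq3$ only when $\ell$ is prime, and then there are two orbits.
\end{example}

\begin{example}[Near-group doubles]\label{neargroup}
Let $\Gamma,\Gamma'$ be abelian groups of odd orders $\ell\geq3$ and $\ell+4$. Let $Q,Q'$ be nondegenerate quadratic forms on them with opposite normalized Gauss sums, and let $b,b'$ be the associated bicharacters. Put $\mu=\ell^{-1/2}$ and $\mu'=(\ell+4)^{-1/2}$. Consider the index set consisting of $\one$, $P$, and the nonzero elements of $\Gamma$ and of $\Gamma'$ up to sign. Take the twists to be $1,1,Q,Q'$, and the unitary $S$-matrix to be
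\begin{equation}\label{egdata}
\left[\begin{array}{cc|c|c}
\frac12(\mu-\mu')&\frac12(\mu+\mu')&\mu&\mu'\\[2pt]
\frac12(\mu+\mu')&\frac12(\mu-\mu')&\mu&-\mu'\\[2pt]\hline
\mu&\mu&\mu(b+b^{-1})&0\\\hline
\mu'&-\mu'&0&-\mu'(b'+b'^{-1})
\end{array}\right].
\end{equation}
The Galois orbits are $\{\one,P\}$ and one orbit for each nontrivial cyclic subgroup of $\Gamma$ or $\Gamma'$. When $\ell=p$ and $p+4$ are prime, there are three orbits, and the data is unique up to Galois conjugacy. We denote it by $\G_p$. For instance, $\G_3$ is the data of $\C(\mathfrak g_2,3)$.

Any category with the data (\ref{egdata}) is simple. Indeed, $u:=\dim(P)$ satisfies $u+u^{-1}=\ell+2$, the global dimension is $\ell(\ell+4)u$, and every nontrivial simple object has squared dimension at least $\ell u$. A proper nontrivial fusion subcategory and its centralizer would have dimensions whose product exceeds $(\ell u)^2>\ell(\ell+4)u$.

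Evans and Gannon \cite[Conjecture 2]{EG} predicted that the double of a near-group category of type $\Gamma+\ell$ is the product of a pointed category and a category with data (\ref{egdata}). Radchenko and Wheeler \cite[Corollary 6]{RW} constructed near-group categories for all cyclic $\Gamma$, and for odd $\ell$ the modular data of their doubles is computed in \cite{GRW}. We use these results only in Corollary \ref{cousin}, and only in the following form.
\begin{itemize}
\item[(E)] For every odd prime $p$, some modular tensor category has the data (\ref{egdata}) with $\Gamma=\Z/p\Z$.
\end{itemize}
\end{example}


\section{Generalities}\label{sec:gen}

\subsection{The Frobenius-Perron object}

Let $F$ be the simple object with $\chi_F=\FP$. It is self-dual, and $se_F$ is a multiple of $\sum_X\FP(X)e_X$. By (\ref{gal}),
\begin{equation}\label{fp}
\FP(\hs_a(\one))=|y(\hs_a(F))|/|y(F)|,\qquad |y(\hs_a(F))|=|\langle se_F,g_ae_\one\rangle|.
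\end{equation}
If $F\in\Or_\one$, we may replace $\C$ by a Galois conjugate in which $F=\one$.

Neither $se_\one$ nor $se_F$ has a zero coordinate. Hence each of $e_\one$ and $e_F$ generates a subrepresentation containing every type of $\rho$.

\begin{lemma}\label{stab}
Let $\C$ be a nontrivial unpointed modular tensor category.
\begin{enumerate}
\item[(i)] The conditions $\hs_a(\one)=\one$, $\hs_a(F)=F$, and $|y(\hs_a(F))|=|y(F)|$ are equivalent.
\item[(ii)] $\mathrm{rank}(\C)\leq\max_ay(\hs_a(\one))^{-2}$.
\item[(iii)] If $n$ is a prime power, then $|\Or_\one|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first and third conditions are equivalent by (\ref{fp}), and the second implies the third. Suppose $|y(W)|=|y(F)|$. Then $\sum_X|\chi_W(X)|^2=\FP(\C)$, so $|\chi_W(X)|=\FP(X)$ for all $X$. Thus $\chi_W/\FP$ defines a grading of $\C$. This grading is trivial, so $W=F$.

(ii) Each $\dim(X)^2$ is a totally positive algebraic integer, so the mean of its conjugates is at least $1$. Hence some conjugate of $\dim(\C)=y(\one)^{-2}$ is at least the rank.

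(iii) Otherwise $H$ fixes $F$, so $\C$ is integral. Then $\FP(\C)=\dim(\C)$ is a prime power by the Cauchy theorem, and $\C$ has a nontrivial grading by \cite[Theorem 8.28]{ENO}.
\end{proof}

\begin{lemma}\label{recog}
Let $\C$ be simple and unpointed, and let $\ell\geq5$ be odd.
\begin{enumerate}
\item[(i)] Suppose a subgroup of $H$ surjects onto $(\Z/\ell\Z)^\times$, and $|y(\hs_a(F))|=c|\sin(2\pi ja/\ell)|$ for $a$ in this subgroup, where $c$ is constant and $\gcd(j,\ell)=1$. Then $\C$ is a Galois conjugate of $\A_\ell$.
\item[(ii)] Suppose $X\otimes X\cong\one\oplus X\oplus Y$, with $\one,X,Y$ distinct and simple, and $\FP(X)=1+2\cos(\pi/\ell)$. Then $\C$ is a Galois conjugate of $\D_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The dimensions in (\ref{fp}) are at least $1$, so $|\sin(2\pi j/\ell)|=\sin(\pi/\ell)$. Taking $a\equiv2$ gives a self-dual simple object with Frobenius-Perron dimension $2\cos(\pi/\ell)$. It generates $\C$. Its fusion graph is connected of norm $2\cos(\pi/\ell)$, so it is the path $A_{\ell-1}$ or the tadpole $T_{(\ell-1)/2}$. The graph is not bipartite, since $\C$ has no grading. So $\C$ has the fusion rules of $\A_\ell$, and the claim follows from \cite[Chapter 8]{FK}, as in \cite{NWZ}.

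(ii) In a ribbon category the trivalent vertex in $\mathrm{Hom}(\one,X^{\otimes3})$ is rotation invariant, and here $\mathrm{Hom}(\one,X^{\otimes4})$ has dimension $3$. By \cite[Sections 4 and 8]{MPS}, the vertex and the braiding satisfy the skein relations of quantum $SO(3)$ or of $OSp(1|2)$. We obtain a braided functor from the corresponding skein category to $\C$, which is dominant because $\C$ is simple.

Since $\FP(X)<3$, the growth of $\dim\mathrm{End}(X^{\otimes m})$ shows that we are in the case of quantum $SO(3)$ at a root of unity, and that the functor is not faithful. The only nonzero proper tensor ideal consists of the negligible morphisms \cite{GW}. So the functor factors through a conjugate of $\C(\mathfrak{sl}_2,k)_\mathrm{ad}$, and the value of $\FP(X)$ gives $k=2\ell-2$. As $\C$ is nondegenerate, the functor factors further through the modularization. A dominant braided functor out of a nondegenerate braided fusion category is an equivalence \cite[Corollary 3.26]{DMNO}.
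\end{proof}

\subsection{The primes dividing the level}

Call a prime $p$ \emph{active} if the $p$-primary parts of the $t_X$ are not all of the same type.

\begin{lemma}\label{active}
Let $\C$ be simple with $|\Orb(\C)|>1$. Then $\rho$ can be normalized so that every prime dividing $n$ is active. For each active $p$, some constituent has both the type of $t_\one$ and a type differing from it only at $p$. In particular there are fewer than $|\Orb(\C)|$ active primes.
\end{lemma}

\begin{proof}
Suppose $p\mid n$ is not active. By (R4), all constituents have the same factor at $p$. If this factor is a linear character, remove it by twisting. Otherwise $p\geq5$ and $V=W_p^-\otimes V'$. Identify $V'$ with the eigenspace of the $p$-part of $t$ which contains $e_\one$. Up to signs, the basis $\{e_X\}$ is then a tensor product of bases of $W_p^-$ and $V'$, and $s$ is a tensor product. By the Verlinde formula, the $(p-1)/2$ objects $\hs_a(\one)$ with $a\in H_p$ span a fusion subcategory. It must be all of $\C$, contrary to $|\Orb(\C)|>1$.

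Now let $p$ be active, and choose a type which differs from that of $t_\one$ at $p$. It occurs in a constituent of the subrepresentation generated by $e_\one$, and this constituent also has the eigenvalue $t_\one$. Since its set of types is a product, it has a type differing from that of $t_\one$ only at $p$.
\end{proof}

\subsection{Self-dual objects and Kloosterman sums}

Let $\nu:=\sum_{X\cong X^\ast}e_X$. Suppose $n$ is odd, and put $\tau:=\hs_2^{-1}$. Coste and Gannon \cite{CG} deduced from the congruence property and Bantay's formula for the Frobenius-Schur indicator that $\tau(\one)\otimes\tau(\one)$ is the sum of all self-dual simple objects, each taken once. Applying $\chi_W$ gives
\begin{equation}\label{cg}
|\langle s\nu,e_W\rangle|=y(\tau(W))^2/|y(W)|.
\end{equation}
Moreover, for self-dual $X$,
\begin{equation}\label{signs}
\langle\nu,g_ae_X\rangle=\sgn\bigl(\langle se_F,g_ae_X\rangle/s_{\one,F}\bigr),
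\end{equation}
since both sides equal the sign in $g_ae_X=\pm e_{\hs_a(X)}$.

The next proposition will show that (\ref{cg}) and (\ref{signs}) are incompatible with a Kloosterman constituent of large level. On a Kloosterman representation, $\|\cdot\|_1$ denotes the $\ell^1$-norm in an orthonormal eigenbasis of $t$ whose $t$-fixed members are eigenvectors of $H$.

\begin{proposition}\label{kloost}
Let $q\to\infty$ through primes. For each $q$, let $B$ be a Kloosterman representation of level $q$, let $v\in B$ be a unit eigenvector of $t$ with nontrivial eigenvalue, and let $K,\theta$ be as in Section \ref{seckl}. There is no sequence of vectors $u\in B$ with both of the following properties.
\begin{enumerate}
\item[(a)] $\|su\|_1=o(q)$.
\item[(b)] For all $z\in\F_q^\times$,
\[
\langle u,g_zv\rangle=\int\sgn(K(z)+h\sin\theta(z))\,d\pi(h),
\]
where $\pi$ is a probability measure on $\R$ which is a point mass or satisfies $\pi([-C,C])\geq1/C$ for a constant $C$.
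\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(j,k)\neq(0,0),(1,0)$, and put $b:=\sum_zf_{j,k}(z)g_zv$. By Lemma \ref{sums}, every coordinate of $sb$ is $O(1)$. So (a) gives
\[
\sum_z\overline{f_{j,k}(z)}\langle u,g_zv\rangle=\langle su,sb\rangle=o(q).
\]
Pass to a subsequence along which $\pi$ converges to a measure $\pi_\infty$ on $[-\infty,\infty]$. Put
\[
U(K,\theta):=\int\sgn(K+h\sin\theta)\,d\pi_\infty(h),
\]
where the integrand is $\pm\sgn\sin\theta$ at $h=\pm\infty$. The curves $K+h\sin\theta=0$ form a compact family of null sets, so equidistribution applies uniformly in $h$. Therefore $U$ is orthogonal to every $U_j(K)e^{ik\theta}$ other than $1$ and $K$. So $U$ agrees almost everywhere with an affine function of $K$.

As $\theta\to0^\pm$ with $K\neq0$ fixed, $U$ tends to
\[
\pi_\infty(\R)\sgn K\pm\bigl(\pi_\infty(\{\infty\})-\pi_\infty(\{-\infty\})\bigr).
\]
Hence $\pi_\infty(\R)=0$, and $\pi_\infty$ has mass $1/2$ at each of $\pm\infty$. This contradicts (b).
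\end{proof}

To verify (a) we use the following consequence of the Cauchy--Schwarz inequality. If a vector $w$ has $O(q)$ coordinates, all but $O(\epsilon q)$ of which have modulus at most $T$, then
\begin{equation}\label{l1}
\|w\|_1=O(Tq)+O(\sqrt{\epsilon q}\,\|w\|).
\end{equation}


\section{Three orbits}\label{sec:three}

\subsection{Statement and first reductions}

\begin{theorem}\label{main}
Apart from finitely many equivalence classes, every simple modular tensor category $\C$ with $|\Orb(\C)|\leq3$ is Galois conjugate to a category in Figure \ref{fig:three}.
\end{theorem}

\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|c|c|}
\hline \C & \mathrm{rank}(\C) & |\Orb(\C)| \\\hline\hline
\A_p & (p-1)/2 & 1\\\hline\hline
\text{pointed of prime rank} & \text{any prime} & 2\\\hline
\A_{p^2} & (p^2-1)/2 & 2\\\hline
\D_p & (p+3)/2 & 2\\\hline\hline
\A_{p^3} & (p^3-1)/2 & 3\\\hline
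\A_{pq} & (pq-1)/2 & 3\\\hline
\text{modular data }\G_p,\text{ with }p+4\text{ prime} & p+3 & 3\\\hline
\end{array}
\end{equation*}
\caption{The families with at most three Galois orbits; $p\neq q$ are odd primes}
\label{fig:three}
\end{figure}

Suppose the theorem is false. By rank-finiteness \cite{BNRW}, there is a sequence of counterexamples with rank tending to infinity. We fix such a sequence and pass to subsequences freely; asymptotic notation refers to it. Its members are unpointed, and they are not transitive by \cite{NWZ}. By Example \ref{so3}, none is conjugate to any $\A_\ell$ or $\D_\ell$. So the hypotheses of Lemma \ref{recog} never hold.

Normalize $\rho$ as in Lemma \ref{active}. Then $n$ has at most two prime factors, and $n\to\infty$ because $\mathrm{rank}(\C)\leq3|H|$.

Suppose $n$ has two prime factors $p,q$, and let $(\alpha,\beta)$ be the type of $t_\one$. By Lemma \ref{active}, the types of $\rho$ are
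\[
(\alpha,\beta),\qquad(\alpha',\beta),\qquad(\alpha,\beta').
\]
Each is carried by a single orbit, and we call these orbits $\Or_0$, $\Or_1$, $\Or_2$. The set of types of a constituent is a product. So each constituent has the form $A\otimes M'$ or $M\otimes B$, where $M$ and $M'$ are the irreducible representations whose only types are $\alpha$ and $\beta$. There is a constituent of the first form with $A$ of types $\alpha,\alpha'$, and one of the second form with $B$ of types $\beta,\beta'$.

After a further twist, (R4) shows that either $M$ is trivial, or $M=W_p^-$ with $p\geq5$. We call $p$ \emph{regular} in the first case and \emph{singular} in the second. The same terms apply to $q$.

\begin{lemma}\label{level}
Let $p\mid n$, and write $n_p=p^\lambda$. If $n_p\to\infty$, then $p\to\infty$ and $\lambda\leq4$. If moreover $\lambda\geq2$, every factor of level $p^\lambda$ of a constituent is a Weil component.
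\end{lemma}

\begin{proof}
By (R4), $p$ is odd. We may assume $\lambda\geq2$. Take a constituent with a factor of level $p^\lambda$, and an eigenvalue of it whose $p$-part has order $p^\lambda$.

This eigenvalue has multiplicity at most $6$ in $V$. Indeed, if $n=n_p$, its stabilizer in $H$ is $\{\pm1\}$, so each orbit contributes at most $2$. If there are two primes, it has type $(\alpha',\beta)$. Its stabilizer in $H_q$ acts on the eigenspace by scalars, and its stabilizer in $H_p$ is $\{\pm1\}$, so its multiplicity is at most $2$.

The conjugates of our constituent under the $\sigma_a^2$ all occur in $V$, and all have this eigenvalue. So there are at most $6$ of them. There are also at most three types. By (R3), the factor is therefore a Weil component once $p^\lambda$ is large. Then $\lambda\leq4$ by (R1), and so $p\to\infty$.
\end{proof}

So we may assume that each prime $p\mid n$ is either \emph{large}, meaning $p\to\infty$, or \emph{constant}, meaning that $p$ and $n_p$ do not vary. At least one prime is large.

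\subsection{One prime}

In this subsection $n=p^\lambda$ with $p$ large. The next four lemmas exclude all cases.

\begin{lemma}\label{one1}
If $n=p$ and $t_\one\neq1$, then $V^+$ contains no Kloosterman representation.
\end{lemma}

\begin{proof}
Suppose $B\subset V^+$ is one, and let $\Pi$ be the projection to $B$. Let $a$ be the number of orbits with the type of $t_\one$, and $b$ the number with the other type of order $p$. Each such orbit contributes $1$ to the multiplicity in $V^+$ of every eigenvalue of its type. So $a,b\geq1$ and $a+b\leq3$. If $a=b=1$, the other constituents of $V^+$ are trivial. Otherwise there is no trivial twist, and $V^+=B\oplus W_p^-$.

The $t$-fixed part of $V^+$ involves at most three characters of $H$. So a self-dual orbit with trivial twist has at most three elements, and $t_F\neq1$ by Lemma \ref{stab}(i). Both $e_\one$ and $e_F$ generate all types, so $\Pi e_\one$ and $\Pi e_F$ are nonzero.

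Choose a self-dual object $X$ as follows. If $a=1$, let $X=\one$. If $a=2$ and the orbit of the other type is self-dual, take $X$ in that orbit. In both cases $e_X\in B$.

In the remaining case $a=2$, and the orthogonal complement of $V^+$ has the other type. Its constituents are not of the form $W_p^-$, because $g_{-1}$ acts on those as on $V^+$. So it contains a cuspidal representation, and hence has the type of $t_\one$ as well. Thus $\Or_\one$ is the only self-dual orbit, and we take $X=\one$.

In every case $\Or_X$ is the only self-dual orbit of its type. Put $c:=\|\Pi e_X\|$, $v:=\Pi e_X/c$ and $u:=\Pi\nu/c$. Then $\|u\|^2=O(p)$, and $\langle u,g_zv\rangle=\langle\nu,g_ze_X\rangle$. By (\ref{signs}) this is $\pm\sgn(K(z)+h\sin\theta(z))$ for some $h\in\R$. So $\pm u$ satisfies Proposition \ref{kloost}(b).

On each orbit with nontrivial twist, $y(\hs_z(W))=\pm(c_1K(z)+c_2\sin\theta(z))$ for suitable $K$ and $\theta$. Here $|c_1|+|c_2|=O(p^{-1/2})$. In the remaining case above, the bound improves to $O(cp^{-1/2})$ on the two orbits other than $\Or_\one$, while $\|\Pi e_W\|=c$ on $\Or_\one$. Since $\tau$ preserves each orbit, (\ref{small}) and (\ref{cg}) give
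\[
\|\Pi e_W\|\cdot|\langle s\nu,e_W\rangle|=O(c\,\delta^{-1}p^{-1/2})
\]
for all but $O(\epsilon(\delta)p)$ of the objects $W$ with nontrivial twist. Each coordinate of $su=\Pi s\nu/c$, except at most two, involves only boundedly many such $W$. By (\ref{l1}), $\|su\|_1=O(\sqrt p/\delta)+O(\sqrt{\epsilon(\delta)}\,p)$ for every $\delta$. So $\|su\|_1=o(p)$, contradicting Proposition \ref{kloost}.
\end{proof}

\begin{lemma}\label{one2}
The order of $t_\one$ is less than $n$.
\end{lemma}

\begin{proof}
Suppose not. By Lemmas \ref{level} and \ref{one1}, the constituents of $V^+$ with eigenvalue $t_\one$ are Weil components of level $n$. They have the same type of order $n$ and the same parity, so they are isomorphic. Hence $e_\one$ generates a single copy of $W_n^\pm$.

Call an object \emph{top} if its twist has order $n$. If $\lambda\geq2$, the group $1+p^{\lambda-1}\Z$ fixes every object which is not top. If $\lambda=1$, all constituents are Weil components or trivial, so the squares in $H$ fix every such object. In both cases the group moves $\one$, so $F$ is top. If the sign is $-$, then (\ref{weil}) gives the hypothesis of Lemma \ref{recog}(i). So the sign is $+$.

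Put $X_a:=\hs_a(\one)$. For top $W$, (\ref{weil}) gives
\[
\chi_W(X_a)=\pm\frac{\zeta^a+\zeta^{-a}}{\zeta+\zeta^{-1}},
\]
where $\zeta$ depends only on $W$ and the sign only on $a$. For $W=F$ these numbers have modulus at least $1$, so $|\zeta+\zeta^{-1}|=2\sin(\pi/2n)$. Hence $\FP(X_3)=1+2\cos(\pi/n)$ and $\FP(X_5)<5$.

For suitable signs, the element $x:=X_3^2-\one\mp X_3\mp X_5$ of the Grothendieck ring is killed by $\chi_W$ for every top $W$. For the other $W$ we have $|\chi_W(x)|\leq18$. In the model (R1), the sum of $y(W)^2$ over these $W$ is at most $2/p$. The sum of the squares of the coefficients of $x$ is therefore
\[
\sum_Wy(W)^2|\chi_W(x)|^2\leq 2\cdot18^2/p<1.
\]
So $x=0$, and $X_3\otimes X_3\cong\one\oplus X_3\oplus X_5$. This is the hypothesis of Lemma \ref{recog}(ii).
\end{proof}

\begin{lemma}\label{one3}
We have $\lambda=1$.
\end{lemma}

\begin{proof}
Suppose $\lambda\geq2$. The subrepresentation generated by $e_\one$ contains some $W_n^\pm$, so $t_\one$ has order $p^{\lambda-2}$ or $1$. The group $1+p^{\lambda-1}\Z$ fixes $\one$, and so it fixes $F$. Thus $t_F$ also has order less than $n$. By Lemma \ref{vanish}, only constituents of level less than $n$ contribute to $\langle se_F,g_ae_\one\rangle$. By (\ref{fp}) and Lemma \ref{stab}(i), we obtain:
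\begin{itemize}
\item[$(\ast)$] a subgroup of $H$ fixes $\one$ if it acts trivially on the $t_\one$-eigenspaces of all constituents of level less than $n$.
\end{itemize}

Let $\lambda\in\{3,4\}$. Then $W_n^\pm$ has all three types, so the $t_\one$-eigenspace of $V$ is spanned by objects of $\Or_\one$. By (R2) and (R3), the constituents of smaller level are trivial or of the form $W_{p^{\lambda-2}}^\pm$. Define
\[
H':=\begin{cases}1+p^{\lambda-2}\Z&\text{if }t_\one\neq1,\\ 1+p\Z&\text{if }t_\one=1\text{ and }\lambda=4,\\ \text{the squares in }H&\text{if }t_\one=1\text{ and }\lambda=3.\end{cases}
\]
By $(\ast)$, $H'$ fixes $\one$. So it acts on the span of $\Or_\one$ by a single character with values $\pm1$. But the model (R1) shows that it does not act in this way on the $t_\one$-eigenspace of $W_n^\pm$.

Let $\lambda=2$, so that $t_\one=1$. There is at most one type of order $p$, so the constituents of smaller level are trivial or of the form $W_p^\pm$. By $(\ast)$, $|\Or_\one|\leq2$. The $t$-fixed space of $W_n^\pm$ has dimension $(p-1)/2$, so a second orbit has trivial twist. Then no type has order $p$, and the constituents of smaller level are trivial. Now $(\ast)$ gives $|\Or_\one|=1$, contrary to Lemma \ref{stab}(iii).
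\end{proof}

\begin{lemma}\label{one4}
The case $n=p$, $t_\one=1$ does not occur.
\end{lemma}

\begin{proof}
At most two orbits have nontrivial twist. So the nontrivial constituents of $V^+$ are either a single Kloosterman representation, or Weil components. Let $\Xi$ be the coset of characters of $H$ on the span of $\Or_\one$, and put $m:=|\Xi|$. By Lemma \ref{stab}(iii), $m\geq2$. Therefore $V^+$ contains no Steinberg representation, its $H$-invariant $t$-fixed vectors are invariant under the whole group, and $m\leq3$.

If $1\in\Xi$, then $|\langle se_\one,g_ae_\one\rangle|=1/m+O(p^{-1/2})$ for all $a$. This bounds the rank by Lemma \ref{stab}(ii). So $1\notin\Xi$. Hence $\Xi=\{\chi,\chi^{-1}\}$ comes from a principal series, and $\chi$ has order $4$ because $\Xi$ is a coset.

Write $\Or_\one=\{\one,P\}$. The other two orbits have twists of order $p$, so $F\in\Or_\one$, and we may assume $F=\one$. By (R2),
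\[
y(\one)^2+y(P)^2=1/p.
\]
As $P$ is self-dual, it is a summand of $\tau(\one)\otimes\tau(\one)$, so $\tau(\one)=P$. Some other orbit is self-dual, since otherwise $P$ would generate a subcategory of rank $2$. On that orbit, (R2) shows that $y^2$ has mean $1/p$ and is at most $2/p$. The rank is $O(p)$, so (\ref{cg}) gives
\[
y(P)^2/y(\one)=\sum_{X\cong X^\ast}y(X)\asymp\sqrt p.
\]
Since $y(P)^2\asymp1/p$, we get $y(\one)^2y(P)^2\asymp p^{-4}$.

The numbers $y(\one)^2$ and $y(P)^2$ are distinct conjugates in $\Q(\sqrt p)$. By the Cauchy theorem their product is a power of $p$, so it equals $p^{-4}$. Then
\[
\bigl(y(\one)^2-y(P)^2\bigr)^2=(p^2-4)/p^4.
\]
The left side is $p$ times a rational square, and the right side has even $p$-adic valuation. This is a contradiction.
\end{proof}

\subsection{Two primes}

Now $n=n_pn_q$. Let $E$ be the $t_\one$-eigenspace. The stabilizer $Z=Z_p\times Z_q\subset H$ of $t_\one$ permutes the objects spanning $E$ transitively, so it acts on $E$ by a coset of distinct characters. The element $-1\in Z$ acts on $E$ by a scalar, and $\dim E\geq2$.

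Divide these characters by the character of $Z$ on the $t_\one$-eigenline of $M\otimes M'$. Then constituents $A\otimes M'$ contribute characters of $Z_p$, and constituents $M\otimes B$ contribute characters of $Z_q$. The statements below also hold with $p$ and $q$ interchanged.

\begin{lemma}\label{two1}
\leavevmode
\begin{enumerate}
\item[(i)] If $q$ is singular, then $F\notin\Or_1$.
\item[(ii)] If $n_q=q$, then exactly one constituent of the form $M\otimes B$ meets $E$, and $B$ has two types.
\item[(iii)] If $q$ is large, then $n_q=q$. If $q$ is also regular, then $F\in\Or_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every constituent with type $(\alpha',\beta)$ has the factor $W_q^-$. So if $F\in\Or_1$, Lemma \ref{recog}(i) applies to $H_q$.

(ii) If $q$ is singular, then $Z_q=\{\pm1\}$. The character contributed by $M\otimes B$ is then determined by its value at $-1\in Z$, so there is only one such constituent.

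If $q$ is regular, a representation $B$ with types $1,\beta'$ is $W_q^+$ or the two-dimensional representation of level $2$. It occurs only once, as the characters are distinct. Suppose $M\otimes M'$ also occurs. It contributes the trivial character, so a nontrivial character of $Z_p$ and a nontrivial character of $Z_q$ both occur. Their product lies in the coset, but no constituent can contribute it.

(iii) If $n_q>q$, then Lemma \ref{level} and (R1) show that $q$ is regular and $B=W_{q^2}^\pm$. So we may assume that $q$ is regular, with $B=W_q^+$ or $W_{q^2}^\pm$. Then $H_q$ acts on $E$ by more than one character, so it moves $\one$. It fixes $\Or_1$ pointwise. Its orbits on $\Or_2$ have at least $|H_q|/2$ elements, and its orbits on $\Or_0$ are shorter. So $F\in\Or_0$ by Lemma \ref{stab}(i).

If $B=W_{q^2}^\pm$, then $\langle se_F,g_ze_\one\rangle$ is independent of $z\in H_q$ by Lemma \ref{vanish}. This contradicts Lemma \ref{stab}(i).
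\end{proof}

For $(x,z)\in H_p\times H_q$, put $\varphi(x,z):=\langle se_\one,g_{(x,z)}e_\one\rangle$. These are the Galois conjugates of $s_{\one,\one}$. When $n=pq$, Lemma \ref{two1}(ii) shows that $\dim E=2$ and
\begin{equation}\label{phi}
\varphi(x,z)=\tfrac12\bigl(\kappa_A(x)\kappa_{M'}(z)+\kappa_M(x)\kappa_B(z)\bigr).
\end{equation}
Here $\kappa(a):=\langle sv,g_av\rangle$, where $v$ is a unit eigenvector, in the indicated representation, for the $p$-part or $q$-part of $t_\one$.

\begin{lemma}\label{two2}
We have $n=pq$ with $p,q$ odd. If $q$ is large and regular, then $p$ is large.
\end{lemma}

\begin{proof}
By Lemma \ref{two1}(iii), we may assume that $q$ is large and $p$ is constant. If $p=2$, then $n_p=2$ by (R4). If $n_p>p$, then $p$ is odd, and by Lemma \ref{vanish} the constituents $A\otimes M'$ contribute nothing to $\varphi$.

Suppose $q$ is regular, so that $F\in\Or_0$ and $|\kappa_B|=q^{-1/2}$. By Lemma \ref{stab}(i), $|\varphi|$ must depend on $z$. This excludes $n_p>p$, and then it excludes $\kappa_A\equiv0$ in (\ref{phi}). The values of $\kappa_A$ are Galois conjugate, since $\kappa_A(x)$ is the mean of $2\varphi(x,z)$ over $z$. They are therefore all nonzero, and they do not vary along a subsequence. So $|\varphi|$ is bounded below, contrary to Lemma \ref{stab}(ii).

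Hence $q$ is singular, and $F\in\Or_0\cup\Or_2$. Suppose $n_p>p$. Then only constituents $M\otimes B$ contribute to $\langle se_F,g_xe_\one\rangle$. If $p$ is singular, Lemma \ref{recog}(i) applies to $H_p$. So $p$ is regular and $H_p$ fixes $\one$. Then $H_p$ acts on $E$ by a single character, which is trivial because it is trivial on $M\otimes B$.

If $p=2$, then $H_p$ is trivial. So in both of the cases to be excluded, $H_p$ acts trivially on $E$. Since $Z_q=\{\pm1\}$ and $-1$ acts by a scalar, all of $Z$ acts on $E$ by scalars. This contradicts $\dim E\geq2$.
\end{proof}

\begin{lemma}\label{two3}
If $q$ is large and singular, then $B=W_q^+$.
\end{lemma}

\begin{proof}
Otherwise $B$ is cuspidal. By Lemma \ref{two1}(i), either $F\in\Or_2$ or we may assume $F=\one$. Let $\Pi$ be the projection to $M\otimes B$, and put $d:=\dim M$. Let $f_1\otimes v$ span $E\cap(M\otimes B)$, with $f_1$ and $v$ unit vectors. The vectors $f_x:=g_xf_1$, for $x$ in a suitable set of $d$ elements of $H_p$, form an orthonormal basis of $M$.

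By (R1) and the Weil bound, $|\kappa_A|$ and $|\kappa_M|$ are $O(d^{-1/2})$. Also $|\kappa_M(x)|\gg d^{-1/2}$ for a positive proportion of $x$, and
\begin{equation}\label{inv}
\sum_x|\kappa_M(x)|^{-2}=O(d^3).
\end{equation}

Up to a phase, $f_1\otimes v=(e_\one\pm e_X)/\sqrt2$, where $X$ is the other object with twist $t_\one$. The vectors $e_\one$ and $\pm e_X$ have equal components in $M\otimes B$ and opposite components in $A\otimes M'$. So (\ref{signs}) gives
\[
\langle\nu,f_x\otimes g_zv\rangle=\frac{\eta_x}{\sqrt2}\Bigl(\sgn(K(z)+h_x\sin\theta(z))+\sgn(K(z)-h_x\sin\theta(z))\Bigr),
\]
where $\eta_x=\pm1$. Here $h_x=0$ if $F\in\Or_2$, and $|h_x|=2|\kappa_A(x)/\kappa_M(x)|$ if $F=\one$. Put $f:=d^{-1/2}\sum_x\eta_xf_x$, and define $u\in B$ by
\[
\langle u,w\rangle=(2d)^{-1/2}\langle\nu,f\otimes w\rangle\qquad(w\in B).
\]
Then $u$ satisfies Proposition \ref{kloost}(b), with $\pi$ the uniform distribution on the numbers $\pm h_x$.

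The space $M\otimes B$ involves only the $O(dq)$ objects of $\Or_0\cup\Or_2$, and each of their twists has multiplicity at most $2$. So $\|\Pi\nu\|^2=O(dq)$. On these objects $|y|=O((dq)^{-1/2})$. On an $H_q$-orbit whose twists have the $p$-part belonging to $f_x$, we have
\[
y(\hs_z(W))=\pm(c_1K(z)+c_2\sin\theta(z)),\qquad|c_1|\gg|\kappa_M(x)|q^{-1/2},
\]
for suitable $K$ and $\theta$.

Write $\Pi s\nu=\sum_xf_x\otimes w_x$. By (\ref{small}) and (\ref{cg}), all but $O(\epsilon(\delta)q)$ coordinates of $w_x$ are $O\bigl(1/(\delta d\sqrt q\,|\kappa_M(x)|)\bigr)$. By (\ref{l1}),
\[
\|w_x\|_1=O\Bigl(\frac{\sqrt q}{\delta d|\kappa_M(x)|}\Bigr)+O\bigl(\sqrt{\epsilon(\delta)q}\,\|w_x\|\bigr).
\]
Now $su=(2d)^{-1/2}\sum_x\langle f_x,sf\rangle w_x$, and $sf$ is a unit vector. The Cauchy--Schwarz inequality and (\ref{inv}) give $\|su\|_1=O(\sqrt q/\delta)+O(\sqrt{\epsilon(\delta)}\,q)$ for every $\delta$. This contradicts Proposition \ref{kloost}.
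\end{proof}

\begin{lemma}\label{two4}
No large prime is singular.
\end{lemma}

\begin{proof}
Suppose $q$ is large and singular. Then $B=W_q^+$, so the squares in $H_q$ fix $\Or_2$ pointwise. By Lemmas \ref{stab}(i) and \ref{two1}(i), we may assume $F=\one$. By (\ref{weil}) and (\ref{phi}),
\begin{equation}\label{phi2}
\varphi(x,z)=\frac{1}{2G_q}\leg zq\Bigl((\kappa_M(x)+\kappa_A(x))\zeta^z+(\kappa_M(x)-\kappa_A(x))\zeta^{-z}\Bigr),
\end{equation}
where $\zeta$ has order $q$. By the Cauchy theorem, each value of $\varphi$ is a unit away from $p$ and $q$. There are three cases.

\emph{Case 1: $p$ is regular.} Then $A=W_p^+$. Comparing the action of $g_{-1}$ on $A\otimes M'$ and on $B$ gives $p\equiv3\pmod4$. Put $\gamma:=(1+G_p)/2$. Then
\[
\varphi(1,z)=\pm(\gamma\zeta^z-\bar\gamma\zeta^{-z})/(G_pG_q).
\]
If $p=3$, then $\gamma$ is a primitive sixth root of unity, and Lemma \ref{recog}(i) applies with $\ell=3q$.

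If $p>3$, taking the product over $z$ shows that the Lucas number $L:=(\gamma^q-\bar\gamma^q)/(\gamma-\bar\gamma)$ has no prime factors other than $p$ and $q$. Since $q>30$, the theorem of Bilu, Hanrot and Voutier \cite{BHV} gives a prime factor of $L$ which does not divide $(\gamma-\bar\gamma)^2=-p$. This factor is not $q$ either, because $L\equiv(-p)^{(q-1)/2}\pmod q$. This is a contradiction.

\emph{Case 2: $p$ is singular and $A=W_p^+$.} By (\ref{weil}), $\varphi(x,z)=\pm(\xi^x\zeta^z-\xi^{-x}\zeta^{-z})/(G_pG_q)$, where $\xi$ has order $p$. So Lemma \ref{recog}(i) applies with $\ell=pq$.

\emph{Case 3: $p$ is singular and $A$ is cuspidal.} By Lemma \ref{two3}, $p$ is constant, and we may assume that $\kappa_A$ and $\kappa_M$ do not vary. Neither coefficient in (\ref{phi2}) is zero, since $|\varphi|$ depends on $z$. Put
\[
\omega_x:=-\frac{\kappa_M(x)-\kappa_A(x)}{\kappa_M(x)+\kappa_A(x)},\qquad\text{so that}\qquad\frac{\kappa_A(x)}{\kappa_M(x)}=\frac{1+\omega_x}{1-\omega_x}.
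\]
Comparing $\varphi(x,1)$ with $\varphi(x,-1)$ shows that $\omega_1\in\Q(\zeta_p)$ and $\omega_x=\sigma_x(\omega_1)$. We have $\omega_1\neq1$ because $\kappa_M\neq0$. We have $\omega_1\neq-1$, because otherwise $\kappa_A=0$ and Lemma \ref{recog}(i) applies to $H_p$.

The numbers $\zeta^{2z}-\omega_1$ are units away from $q$ and a fixed finite set $S$ of primes. They are also units at $q$ when $q$ is large, since $\zeta\equiv1$ there and $\omega_1\neq1$. Baker, Ih and Rumely \cite{BIR} proved that only finitely many roots of unity are $S$-integral with respect to a nonzero algebraic number which is not a root of unity. So $\omega_1$ is $\pm$ a primitive $p$th root of unity.

Rescale $x$, and put $\vartheta:=\pi x/p$. Then $|\kappa_M(x)|^2=(4/p)\sin^2j\vartheta$ for some $0<j<p$, and $j$ may be replaced by $p-j$. The ratio $|\kappa_A(x)/\kappa_M(x)|$ is $|\cot\vartheta|$ for all $x$, or $|\tan\vartheta|$ for all $x$. Unitarity of $s$ gives $\sum_{x=1}^{p-1}|\kappa_A(x)|^2\leq2$. Expanding $\sin j\vartheta/\sin\vartheta$, and $\sin j\vartheta/\cos\vartheta$ for even $j$, as sums of $j$ exponentials gives
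\[
\sum_{x=1}^{p-1}\sin^2j\vartheta\,\cot^2\vartheta=j(p-j)-\frac p2,\qquad\sum_{x=1}^{p-1}\sin^2j\vartheta\,\tan^2\vartheta=jp-\frac p2\quad(j\text{ even}).
\]
The relevant sum must be at most $p/2$. So we are in the cotangent case, with $j=1$ or $p-1$. Then $|\kappa_M+\kappa_A|=2|\kappa_M|/|1-\omega_x|$ is constant, and $|\varphi(x,z)|$ is a constant times $|\zeta^{2z}-\omega_x|$, where $\omega_x$ has order $p$. Once more Lemma \ref{recog}(i) applies with $\ell=pq$.
\end{proof}

\subsection{The remaining case}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{one2}--\ref{one4} exclude a single prime. By Lemmas \ref{two2} and \ref{two4}, $n=pq$ with both primes large and regular. So $A=W_p^+$ and $B=W_q^+$, and we may assume $F=\one$ and $p<q$. The rest of the argument is close to that of \cite[Section 3.1]{Yu}.

Since $g_{-1}$ is a scalar on $E$, we have $p\equiv q\pmod4$. By (\ref{phi}), the numbers $\frac12(G_p^{-1}\pm G_q^{-1})$ are values of $\varphi$. Their product is $\pm(q-p)/(4pq)$, and its inverse is an algebraic integer. Hence $q=p+4$.

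Any further constituent has a single type, so it is $W_p^-$ or $W_q^-$. Suppose $W_p^-$ occurs. Then for $W\in\Or_1$, the component of $e_W$ in $W_p^+$ has squared norm $1/2$. This gives $y(W)^2=1/(2p)$, contrary to the Cauchy theorem. The same argument applies to $q$. So $V=W_p^+\oplus W_q^+$.

The two objects of $\Or_0$ are $(v\pm v')/\sqrt2$, where $v$ and $v'$ span the $t$-fixed lines of the two summands. The other basis vectors are eigenvectors for simple eigenvalues of $t$, and their phases are fixed by $y>0$. As $y(\one)$ is the smaller value of $y$ on $\Or_0$, the Gauss sums $G_p$ and $G_q$ have opposite phases. The modular data is therefore (\ref{egdata}), that is, $\G_p$. So the members of our sequence are not counterexamples after all.
\end{proof}

Together with \cite[Section 5]{PSYZ}, Theorem \ref{main} describes all modular tensor categories with two Galois orbits, up to finitely many simple factors. For three orbits it has the following consequence.

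\begin{corollary}\label{cousin}
Call a simple modular tensor category \emph{classical} if it is pointed or Galois conjugate to some $\A_\ell$ or $\D_\ell$.
\begin{enumerate}
\item[(i)] Only finitely many nonclassical simple categories have at most two Galois orbits.
\item[(ii)] Infinitely many have three Galois orbits if and only if there are infinitely many primes $p$ with $p+4$ prime.
\item[(iii)] Infinitely many have at most five Galois orbits.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) and the forward direction of (ii) follow from Theorem \ref{main} and rank-finiteness.

The categories given by (E) are simple by Example \ref{neargroup}. For large $p$ they are nonclassical, since their dimensions generate a quadratic field. They have three orbits when $p+4$ is prime, which completes (ii).

By Chen's theorem \cite{Chen}, there are infinitely many primes $p$ for which $p+4$ has at most two prime factors. For $p>5$ the number $p+4$ is not a square, since $m^2-4=(m-2)(m+2)$. So $\Gamma'$ is cyclic with at most three nontrivial subgroups, and there are at most five orbits.
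\end{proof}

\begin{question}
What are the exceptional categories in Theorem \ref{main}? Does every category with modular data $\G_p$ arise from the double of a near-group category?
\end{question}


\end{document}
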